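\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Answer to a Problem of Aldous on Partial Sums of Exchangeable Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin showed that the law of an exchangeable sequence with values in $\{0,1,2,3\}$ cannot in general be recovered from the marginal laws of its partial sums. We give a short proof by writing down two such sequences, each directed by one uniform angle. The same example gives Lin's nonuniqueness results for mixtures of L\'evy processes and for transforms and moments of random measures.
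\end{abstract}

\section{Introduction}

The law of an iid sequence is determined by the law of its first term. An exchangeable sequence is a mixture of iid sequences, and more information is needed to identify it. Aldous \cite[p.~20]{A} asked whether the partial sums, observed one at a time, provide enough.

\begin{q}\label{q1}
If two real exchangeable sequences $X$ and $Y$ satisfy
\[X_1+\dots+X_n=_dY_1+\dots+Y_n\quad\text{for each }n\ge1,\]
must they have the same law?
\end{q}

Evans and Zhou \cite{EZ} found a counterexample with signed terms. Lin \cite{L} settled the nonnegative case by proving that the answer is no even for sequences with values in $\{0,1,2,3\}$. His is the only earlier proof of this theorem that we know of.

Lin reduces the problem to finding two random generating functions which have different laws but agree in law at each fixed point. He obtains them from the sharp Cram\'er--Wold theorem of Cuesta-Albertos, Fraiman and Ransford \cite{CFR}. This involves building an entire function that vanishes on a cone, applying the Paley--Wiener theorem, splitting a Fourier transform into its positive and negative parts, and moving the resulting measures into a simplex.

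We keep Lin's reduction, of which we need only the immediate direction, and replace the construction by a formula. Our two generating functions depend on a uniform angle, and at each fixed point one is obtained from the other by shifting that angle. Checking this takes only the addition formula for the cosine. No result of \cite{CFR}, \cite{EZ} or \cite{L} is used in the proof.

Section 2 treats Question \ref{q1}, and the whole proof of Lin's theorem is in Subsection \ref{four}. Sections 3 and 4 apply the example to two related problems from \cite{L}.

\section{The Discrete Time Problem}

A sequence is \emph{directed by} a random probability measure $\alpha$ if, given $\alpha$, its terms are iid with law $\alpha$. Such a sequence is exchangeable, and its law is determined by the law of $\alpha$, which is called the mixing measure. For sequences $X$ and $Y$ we write $S_n=X_1+\dots+X_n$ and $T_n=Y_1+\dots+Y_n$. We adopt Lin's terminology.

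\begin{defn}
A measurable class $L$ of probability laws on $\R$ is \textbf{good} if any two sequences with $L$-valued directing measures and with $S_n=_dT_n$ for all $n$ have the same mixing measure.
\end{defn}

Let $P^+$ be the class of laws on $[0,\infty)$. For a finite set $A$, let $F_A$ be the class of laws on $A$, which we identify with probability vectors.

\subsection{Earlier Results}

Evans and Zhou \cite{EZ} proved that countable subsets of $P^+$ are good, so some continuous parameter is unavoidable in a nonnegative counterexample. Lin \cite[Proposition 2.2.2]{L} proved that $F_{\{0,1,2\}}$ is good; see also Remark \ref{three}. The example below has one parameter and four values.

\subsection{Four Values and One Angle}\label{four}

The following is \cite[Theorem 2.3.2]{L}.

\begin{thm}[Lin]\label{main}
There are exchangeable sequences $X\neq_dY$ with values in $\{0,1,2,3\}$ such that $S_n=_dT_n$ for every $n\ge1$. Hence neither $F_{\{0,1,2,3\}}$ nor $P^+$ is good.
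\end{thm}

Let $\theta$ be uniform on $\R/2\pi\mathbb{Z}$, and define $U=(U_0,\dots,U_3)$ and $V=(V_0,\dots,V_3)$ by
\begin{align*}
U&=\tfrac18\,(1+\cos\theta,\ \ 3-\cos\theta,\ \ 3+\cos\theta,\ \ 1-\cos\theta),\\
V&=\tfrac18\,(1+\cos\theta,\ \ 3-\cos\theta+2\sin\theta,\ \ 3-\cos\theta-2\sin\theta,\ \ 1+\cos\theta).
\end{align*}
In each vector the entries are nonnegative and sum to $1$. Denote the generating functions by $f_\theta(y)=\sum_kU_ky^k$ and $g_\theta(y)=\sum_kV_ky^k$.

\begin{prop}\label{shift}
For each $y\in\R$ we have $f_\theta(y)=_dg_\theta(y)$.
\end{prop}

\begin{proof}
Collecting terms gives
\begin{equation}\label{fg}
\begin{aligned}
8f_\theta(y)&=(1+y)^3+(1-y)\,(1+y^2)\cos\theta,\\
8g_\theta(y)&=(1+y)^3+(1-y)\big[(1-y^2)\cos\theta+2y\sin\theta\big].
\end{aligned}
\end{equation}
Since $(1-y^2)^2+(2y)^2=(1+y^2)^2$, the square bracket equals $(1+y^2)\cos(\theta-\varphi)$ for an angle $\varphi$ depending only on $y$, namely $\varphi=2\arctan y$. Thus $g_\theta(y)=f_{\theta-\varphi}(y)$, and $\theta-\varphi$ is again uniform.
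\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\theta$, let $X_1,X_2,\dots$ be iid with law $U$, and let $Y_1,Y_2,\dots$ be iid with law $V$. Both sequences are exchangeable. For every $n$ and every real $y$, Proposition \ref{shift} gives
\[
\E[y^{S_n}]=\E[f_\theta(y)^n]=\E[g_\theta(y)^n]=\E[y^{T_n}].
\]
Comparing coefficients of these polynomials in $y$ shows that $S_n=_dT_n$. But $X\neq_dY$, because
\begin{align*}
\PP(X_1=0,\,X_2=3)&=\tfrac1{64}\,\E[1-\cos^2\theta]=\tfrac1{128},\\
\PP(Y_1=0,\,Y_2=3)&=\tfrac1{64}\,\E[(1+\cos\theta)^2]=\tfrac3{128}.\qedhere
\end{align*}
\end{proof}

\begin{rem}
The laws of $X$ and $Y$ are even mutually singular. By the conditional strong law of large numbers, the frequency of $0$ minus the frequency of $3$ tends to $0$ along $Y$. Along $X$ it tends to $\frac14\cos\theta$, which is almost surely nonzero.
\end{rem}

\begin{rem}\label{three}
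Generating functions also show why $\{0,1,2\}$ is too small. For an exchangeable sequence on that set, the directing measure given by de Finetti's theorem has generating function $1+(y-1)(A+By)$, with $A,B$ bounded random variables. The laws of the partial sums determine every polynomial $\E[(A+By)^n]$. Their coefficients give all mixed moments of $(A,B)$, hence all finite-dimensional probabilities of the sequence. With four values one obtains $\E[(A+By+Cy^2)^n]$ instead, where $B^2$ and $AC$ carry the same power of $y$.
\end{rem}

\begin{rem}
Proposition \ref{shift} is an explicit form of Lin's existence statement \cite[Proposition 2.3.6]{L}, and the passage from quadratics to probability generating functions through the factor $1-y$ is his. The identity behind it,
\[a\cos\theta+b\sin\theta=_d\sqrt{a^2+b^2}\,\cos\theta,\]
is classical. It says that the uniform law on a circle in $\R^3$ and an arcsine law on its axis have the same projections along a cone of directions, which is a plane-wave case of \'Asgeirsson's mean value theorem \cite{As}. What we add is the observation that this identity answers Question \ref{q1}.
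\end{rem}

\subsection{Convolution Powers in Place of the Four Values}

We next recover \cite[Proposition 2.4.1]{L}. Write $\mu^{*k}$ for the $k$th convolution power of $\mu$, with $\mu^{*0}=\delta_0$.

\begin{cor}
If $\mu\in P^+$ and $\mu\neq\delta_0$, then the convex hull of $\delta_0,\mu,\mu^{*2},\mu^{*3}$ is not good.
\end{cor}

\begin{proof}
Consider sequences directed by $\sum_kU_k\mu^{*k}$ and $\sum_kV_k\mu^{*k}$, and put $y_s=\int e^{-sx}\,d\mu(x)$ for $s\ge0$. Their $n$th partial sums have Laplace transforms $\E[f_\theta(y_s)^n]$ and $\E[g_\theta(y_s)^n]$, which agree by Proposition \ref{shift}. On the other hand, \eqref{fg} gives
\[
\E[f_\theta(y)f_\theta(z)]-\E[g_\theta(y)g_\theta(z)]=\tfrac1{64}(1-y)(1-z)(y-z)^2.
\]
Since $1>y_1>y_2$, the joint Laplace transforms of the first two terms differ at $(1,2)$.
\end{proof}

\section{The Continuous Time Problem}

\v Cern\'y suggested the analog of Question \ref{q1} for mixtures of L\'evy processes, and Lin answered it in \cite[Subsection 3.2]{L}. A counterexample comes from running our partial sums on a Poisson clock.

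\begin{cor}
There are two mixtures of compound Poisson processes, with jumps in $\{1,2,3\}$, which have different laws but agree in law at each time $t\ge0$.
\end{cor}

\begin{proof}
Take $X,Y$ from the proof of Theorem \ref{main}, and let $(N_t)$ be a rate one Poisson process independent of $(\theta,X,Y)$. Given $\theta$, both $(S_{N_t})$ and $(T_{N_t})$ are compound Poisson processes. Conditioning on $N_t$ shows that $S_{N_t}=_dT_{N_t}$. The long-run rate of jumps of size $1$ or $2$ is $U_1+U_2=\frac34$ for the first process. For the second it is $V_1+V_2=\frac34-\frac14\cos\theta$, which is almost surely different from $\frac34$.
\end{proof}

\section{Uniqueness Problems for Random Measures}

Lin also proved that the marginal laws of the transforms or moments of a random measure do not determine its law \cite[Section 4]{L}. For characteristic functions he used a separate dimension count, which gives a support of unspecified finite size. Proposition \ref{shift} covers all of these cases.

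\begin{cor}
For each of the following conditions, there are random probability measures $\alpha\neq_d\beta$ that satisfy it.
\begin{enumerate}
\item Both are supported in $\{0,1,2,3\}$, and $\int e^{sx}d\alpha=_d\int e^{sx}d\beta$ for each $s\in\R$.
\item Both are supported in $\{1,2,4,8\}$, and $\int x^nd\alpha=_d\int x^nd\beta$ for each $n\ge0$.
\item Both are supported in $\{0,\dots,6\}$, and $\int e^{itx}d\alpha=_d\int e^{itx}d\beta$ for each $t\in\R$.
\end{enumerate}
\end{cor}

\begin{proof}
Set $\alpha=\sum_kU_k\rho_k$ and $\beta=\sum_kV_k\rho_k$, where in the three cases
\[
\rho_k=\delta_k,\qquad \rho_k=\delta_{2^k},\qquad \rho_k=\delta_3*\big(\tfrac12\delta_{-1}+\tfrac12\delta_1\big)^{*k}.
\]
The integrals against $\alpha$ are respectively $f_\theta(e^s)$, $f_\theta(2^n)$ and $e^{3it}f_\theta(\cos t)$. Those against $\beta$ have $g$ in place of $f$, so Proposition \ref{shift} applies. In each case $\rho_0,\dots,\rho_3$ have distinct largest support points and are therefore linearly independent. Hence $\alpha=_d\beta$ would imply $U=_dV$, whereas $\E[U_0U_3]\neq\E[V_0V_3]$.
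\end{proof}

\end{document}
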